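\documentclass[12pt,leqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\dvr}{\mathcal O}
\newcommand{\mf}{\mathcal F}
\newcommand{\mg}{\mathcal G}
\newcommand{\mh}{\mathcal H}
\newcommand{\mP}{\mathcal P}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\pD}{{}^{\rm p}\!D}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Wild ramification and the singular support\\ in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a regular scheme of mixed characteristic, the singular support of a perverse sheaf depends only on its ranks and Swan conductors along traits, and not on its coefficient field. Conversely, in dimension at least two, the singular supports on birational models detect wild ramification.
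\end{abstract}

Saito and Yatagawa \cite{SY} proved that the characteristic cycle of a constructible complex on a smooth variety depends only on its wild ramification. At the end of their article they record a suggestion of Illusie, that the singular support should have an analogous property. For perverse sheaves over a field this follows from their theorem, since the singular support is then the support of the characteristic cycle \cite[Proposition 5.14]{CC}.

In mixed characteristic, Saito \cite{FW} defined micro-supports in the Frobenius--Witt cotangent bundle, and Ooe and Takeuchi \cite{OT} recently proved that a smallest one, the singular support $SS\mf$, exists. These works provide no characteristic cycle, and the definition asks that certain morphisms of complexes be isomorphisms. We show that for perverse sheaves it is nevertheless a numerical condition.

Fix a complete discrete valuation ring $\dvr$ of characteristic $0$ whose residue field $k$ is algebraically closed of characteristic $p>0$. Apart from traits and localizations, schemes are separated and of finite type over $\dvr$. They need not be flat. Let $\Lambda$ and $\Lambda'$ be finite fields whose characteristics differ from $p$ and possibly from each other. We say that two complexes have the {\em same conductors} if they have equal ranks and equal Swan conductors along every trait (Definition \ref{dfcond}). Complexes with the same wild ramification satisfy this condition.

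\begin{thm}\label{thmSS}
Let $X$ be a regular scheme, $\mf$ a constructible complex of $\Lambda$-modules and $\mP$ a perverse sheaf of $\Lambda'$-modules on $X$. If $\mf$ and $\mP$ have the same conductors, then
\begin{equation}
SS\mP\subset SS\mf .
\end{equation}
In particular, equality holds if $\mf$ is also perverse.
\end{thm}

For example, let $j\colon U\to X$ be the complement of an arbitrary divisor containing the closed fiber, and let $\mg$ be a locally constant sheaf on $U$. Then $SS\,j_!\mg$ is determined by the rank of $\mg$ and by the Swan conductors of the Galois representations attached to the closed points of $U$. For an abelian scheme $A$ over $U$, it follows from this and \cite[IX, \S4]{SGA7} that $SS\,j_!A[\ell]$ is independent of $\ell\neq p$.

Perversity cannot be dropped. If the complement of $U$ is not a divisor, even $SS\,j_!\Lambda$ may depend on $\Lambda$; see the end of Section \ref{sconv}.

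Theorem \ref{thmSS} has a converse. By a {\em model} of $(X,U)$ we mean a birational morphism $X'\to X$ with $X'$ regular, together with the complement $j\colon U'\to X'$ of a divisor such that $U'$ maps into $U$.

\begin{thm}\label{thmconv}
Let $X$ be a connected regular scheme of dimension $\geqq2$ with non-empty closed fiber. Let $U\subset X$ be a dense open subscheme, contained in the generic fiber if $X$ is flat over $\dvr$. Let $\pi\colon V\to U$ be a finite \'etale Galois covering and $\mg$ a locally constant constructible sheaf of $\Lambda'$-modules on $U$. The following are equivalent.

{\rm (1)} $\mg$ is tamely ramified along every trait of $X$ whose generic point lifts to $V$.

{\rm (2)} On every model of $(X,U)$, we have $SS\,j_!\mg\subset SS\,j_!\pi_*\Lambda$.
\end{thm}

For $V=U$, the proof shows that every wildly ramified sheaf has a non-conormal singular support on some model with regular boundary.

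The numerical statement behind Theorem \ref{thmSS} concerns the tame nearby cycles $\Psi_f$, defined by extracting roots of an arbitrary function $f$. We write $\chi$ for the alternating sum of the dimensions of cohomology groups.

\begin{prop}\label{prDI}
Let $f$ be a function on a scheme $X$, and let $x$ be a geometric point of its zero locus that specializes to the closed fiber. If constructible complexes $\mf$ of $\Lambda$-modules and $\mf'$ of $\Lambda'$-modules have the same conductors, then
\begin{equation}
\chi(\mf_x)=\chi(\mf'_x),\qquad
\chi(\Psi_f(\mf)_x)=\chi(\Psi_f(\mf')_x).
\end{equation}
\end{prop}

Its proof follows the method of Deligne and Illusie \cite{Il}, as developed in \cite{V,SY,K2}. The closest earlier result is H.~Kato's theorem \cite{K2} on the nearby cycles of a morphism to a trait. We need arbitrary functions, because an arithmetic scheme has too few morphisms to traits. The use of conductors along curves is also due to Kato \cite{K1,K2}, who showed that they determine the wild ramification on surfaces and on varieties. Related comparisons of notions of tameness are in \cite{KS,HT}.

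To pass from Proposition \ref{prDI} to Theorem \ref{thmSS}, we observe that a transversal divisor remains transversal in all the Kummer coverings branched along it. Transversality in this whole tower amounts to the vanishing of one complex. For a perverse sheaf this complex is perverse up to shift, so Euler characteristics detect its vanishing.

Section \ref{sss} fixes the definitions, and Section \ref{spsi} treats tame vanishing cycles. Section \ref{snum} gives a numerical criterion for the inclusion of singular supports. After studying traces of automorphisms in Section \ref{str}, we prove Proposition \ref{prDI} and Theorem \ref{thmSS} in Section \ref{scond}. Section \ref{sconv} contains the proof of Theorem \ref{thmconv} and the counterexamples.

\section{Singular support}\label{sss}

For a scheme $X$, let $X_k$ be the closed fiber, and let $X^+$ be the set of points whose closure meets $X_k$. A constructible subset avoids $X^+$ if and only if it avoids a neighborhood of $X_k$.

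For $x\in X_k$, let $\delta(x)$ be the transcendence degree of $k(x)$ over $k$. For $x\notin X_k$, let it be one plus the transcendence degree over the fraction field of $\dvr$. This is a dimension function, and $\delta(X)$ denotes its maximum. We use the associated perverse $t$-structure \cite{Ga}: a constructible complex $\mf$ lies in $\pD^{\leqq0}$ if $H^q(\mf_x)=0$ for $q>-\delta(x)$, and in $\pD^{\geqq0}$ if $H^q(Ri_x^!\mf)=0$ for $q<-\delta(x)$, for all $x$.

We use three theorems of Gabber \cite[XV--XVII]{ILO}. The functors $Rj_*$ and $j_!$ are $t$-exact for an affine quasi-finite morphism $j$. Absolute purity holds. On a regular scheme, $\Lambda$ is a dualizing complex.

Let $h\colon W\to X$ be a morphism of regular schemes and $\mf$ a constructible complex on $X$. One says that $h$ is {\em $\mf$-transversal} if the canonical morphism
\[
h^*\mf\otimes Rh^!\Lambda\to Rh^!\mf
\]
is an isomorphism. The following properties are proved in \cite[1.1.6--1.1.9]{FW}.
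\begin{itemize}
\item[(T1)] If $h$ is smooth or if $\mf$ is locally constant, then $h$ is $\mf$-transversal.
\item[(T2)] If $h$ is $\mf$-transversal, a morphism $g\colon W'\to W$ of regular schemes is $h^*\mf$-transversal if and only if $hg$ is $\mf$-transversal.
\item[(T3)] A closed immersion with complement $j$ is $\mf$-transversal if and only if $\mf\otimes Rj_*\Lambda\to Rj_*j^*\mf$ is an isomorphism.
\item[(T4)] If $D\subset X$ and $D\times_XW\subset W$ are regular divisors, then $h$ is $\Lambda_D$-transversal.
\end{itemize}

For $X$ regular, the Frobenius--Witt cotangent bundle $FT^*X$ is a vector bundle on $X_k$. Its fiber at a closed point $x$ is the Frobenius pull-back of $\mathfrak m_x/\mathfrak m_x^2$ \cite{FW}. Let $C\subset FT^*X$ be a closed conical subset. The morphism $h$ is {\em $C$-transversal} at a closed point $w\in W_k$ if the kernel of $FT^*_{h(w)}X\to FT^*_wW$ contains no non-zero element of $C$. This is an open condition on $W_k$, and $h$ is called $C$-transversal if it holds at every $w$. The definition gives at once:
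\begin{itemize}
\item[(T5)] If $hg$ is $C$-transversal at $w'$, then $h$ is $C$-transversal at $g(w')$.
\end{itemize}

\begin{defn}[{\cite[Definition 3.1.1]{FW}}]
The complex $\mf$ is {\em micro-supported} on $C$ if $C$ contains the zero section over $X_k\cap{\rm supp}\,\mf$, where ${\rm supp}$ is the closed support, and if every $C$-transversal morphism $h\colon W\to X$ of regular schemes is $\mf$-transversal on a neighborhood of $W_k$.
\end{defn}

The {\em singular support} $SS\mf$ is the smallest such $C$. It exists by \cite[Theorem A]{OT}. We use this only to phrase the results, as the proofs compare the sets $C$ directly. If $X$ is smooth over $k$, then $SS\mf$ is the Frobenius pull-back of Beilinson's singular support \cite{Be}, by \cite[Proposition 8.13]{CC}.

We also need de Jong's theorem \cite[Theorem 5.13, Corollary 5.15]{dJ} in the following form.
\begin{itemize}
\item[(A)] Let $Y_0$ be the normalization of an integral scheme $Z$ in a finite Galois extension of its function field with group $G_0$, and let $B\subsetneq Y_0$ be closed. There exist a regular integral scheme $Y$ with a faithful action of a finite group $G$, a surjection $G\to G_0$ and an equivariant alteration $Y\to Y_0$ with the following properties. The field $k(Y)^G$ is purely inseparable over $k(Z)$, and the inverse image of $B$ lies in a divisor with simple normal crossings.
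\end{itemize}

\section{Tame vanishing cycles}\label{spsi}

Let $f$ be a function on a scheme $X$. Let $i\colon D\to X$ be its zero locus and $j$ the complementary open immersion, which is affine. For $n$ prime to $p$, put
\[
\pi_n\colon X_n=\Spec\dvr_X[T]/(T^n-f)\to X,
\]
and let $j_n$ be the restriction of $\pi_n$ to the locus $T\ne0$. It is affine and \'etale. The equation $T=0$ defines a closed immersion $i_n\colon D\to X_n$.

Let $A$ be $\Lambda$ or $\Z/\ell^m$ with $\ell\neq p$. For $\mf\in D^+(X,A)$, set
\[
\Psi_n(\mf)=i^*Rj_{n*}j_n^*\mf,\qquad
\Psi(\mf)=\varinjlim_n\Psi_n(\mf),\qquad
\Phi(\mf)={\rm Cone}(i^*\mf\to\Psi(\mf)).
\]
The limit is taken on complexes, using one injective resolution of $\mf$. We write $\Psi_f$ and $\Phi_f$ when $f$ has to be specified. These functors commute with proper direct images. They have finite cohomological dimension, because each $Rj_{n*}$ is right $t$-exact.

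At a geometric point $x$ of $D$, the group $\Gamma=\prod_{r\ne p}\Z_r(1)$ acts on the tower, and there are spectral sequences
\begin{equation}\label{eqHS}
H^a(n\Gamma,H^b(\Psi(\mf)_x))\Rightarrow H^{a+b}(\Psi_n(\mf)_x),
\end{equation}
in which only $a=0,1$ occur.

We recall the classical computation for normal crossings. Assume that $X$ is regular and that ${\rm div}\,f=\sum m_aE_a$ has simple normal crossings support. For a non-empty set $I$ of indices, let $E_I$ be the locus of points lying on $E_a$ exactly for $a\in I$. Let $M_I$ be the largest torsion-free quotient of $\Z^I/\Z\cdot(m_a)$, and let $d$ be the prime-to-$p$ part of $\gcd_{a\in I}m_a$. The normalization of $X_d$ is \'etale over $X$ along $E_I$. We denote its restriction by $\nu_I\colon\widetilde E_I\to E_I$.

\begin{lem}[{\rm cf.\ \cite[I, 3.3]{SGA7}}]\label{lmnc}
There are canonical isomorphisms
\[
\mh^q\Psi(A)|_{E_I}\cong\nu_{I*}A\otimes\textstyle\bigwedge^qM_I\,(-q).
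\]
\end{lem}

\begin{proof}
At a geometric point $x$ of $E_I$, write $f=u\prod_{a\in I}t_a^{m_a}$ with $u$ a unit. Adjoining all prime-to-$p$ roots of the $t_a$ gives a $\Gamma^I$-covering of $X_{(x)}[1/f]$, which is $A$-acyclic by absolute purity. The homomorphism $(m_a)\colon\Gamma^I\to\Gamma$ has kernel ${\rm Hom}(M_I,\Gamma)$ and cokernel of order $d$. Hence the tower defining $\Psi(A)_x$ has $d$ connected components, indexed by $\nu_I^{-1}(x)$, and each has the cohomology of the group ${\rm Hom}(M_I,\Gamma)$. On $E_I$ we have $R^qj_*A=\bigwedge^q\Z^I\otimes A(-q)$. The cup product $\mh^0\Psi(A)\otimes R^qj_*A\to\mh^q\Psi(A)$ therefore induces the required isomorphism.
\end{proof}

We return to arbitrary $X$ and $f$. For a morphism to a trait, the next statement is due to Deligne and Gabber; see \cite[\S4]{Il2}.

\begin{prop}\label{prperv}
{\rm 1.} If $\mf$ is constructible, so are $\Psi(\mf)$ and $\Phi(\mf)$.

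{\rm 2.} If $\mP$ is a perverse sheaf of $\Lambda$-modules, then $\Psi(\mP)[-1]$ and $\Phi(\mP)[-1]$ are perverse.
\end{prop}

\begin{proof}
1. We may assume $A=\Lambda$. We show by induction on $q$ that $\mh^q\Psi(\mf)$ is constructible for every constructible $\mf$ in degrees $\geqq0$. By truncation and the induction hypothesis, we may assume that $\mf$ is a sheaf.

Such a sheaf embeds in the direct image of a constant sheaf under a finite morphism. By (A), it therefore embeds in $a_*\Lambda$ for a proper morphism $a\colon Y\to X$ with $Y$ regular, such that on each component of $Y$ either $f=0$ or ${\rm div}\,f$ has simple normal crossings support. By Lemma \ref{lmnc}, the complex $\Psi(Ra_*\Lambda)=Ra_*\Psi(\Lambda)$ is constructible. The cone $\mathcal K$ of $\mf\to Ra_*\Lambda$ lies in degrees $\geqq0$. We conclude by the exact sequence
\[
\mh^{q-1}\Psi(\mathcal K)\to\mh^q\Psi(\mf)\to\mh^q\Psi(Ra_*\Lambda).
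\]

2. Let $x$ be a geometric point with $\Psi(\mP)_x\neq0$, and let $b$ be its highest non-zero degree. The group $H^b(\Psi(\mP)_x)$ is finite by 1, so some $n\Gamma$ acts trivially on it. Then $H^{b+1}(\Psi_n(\mP)_x)\neq0$ by (\ref{eqHS}). As $Rj_{n*}j_n^*\mP$ is perverse, we get $b+1\leqq-\delta(x)$. Thus $\Psi(\mP)\in\pD^{\leqq-1}$. Since $i^*\mP\in\pD^{\leqq0}$, the same bound holds for $\Phi(\mP)$.

The cokernel of $\Lambda\to\pi_{n*}\Lambda$ is $j_!\mathcal L$ for a locally constant sheaf $\mathcal L$. Hence $\mP_n=\pi_{n*}\pi_n^*\mP$ is an extension of $j_!(j^*\mP\otimes\mathcal L)$ by $\mP$, and is perverse. The cone of $i^*\mP\to\Psi_n(\mP)$ is $Ri^!\mP_n[1]$, which lies in $\pD^{\geqq-1}$. Local cohomology commutes with filtered limits of uniformly bounded below complexes, so $\Phi(\mP)\in\pD^{\geqq-1}$. Finally, $i^*\mP\in\pD^{\geqq-1}$ because $j_!j^*\mP$ is perverse. Hence $\Psi(\mP)\in\pD^{\geqq-1}$.
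\end{proof}

If $X$ is regular and $D$ is a regular divisor, then every $X_n$ is regular.

\begin{lem}\label{lmtr}
Assume that $X$ is regular and that $D$ is a regular divisor. For a constructible complex $\mf$ of $\Lambda$-modules, the following are equivalent.

{\rm (1)} $\Phi(\mf)$ vanishes on a neighborhood of $D_k$.

{\rm (2)} For every $n$ prime to $p$, the immersion $i_n\colon D\to X_n$ is $\pi_n^*\mf$-transversal on a neighborhood of $D_k$.
\end{lem}

\begin{proof}
By constructibility, both conditions may be tested on stalks at geometric points $x$ of $D^+$. On the strict localization $X_{(x)}$, let $\mathcal K$ be the cone of the canonical morphism from the constant complex $\mf_x=R\Gamma(X_{(x)},\mf)$ to $\mf$. Then $\Psi_n(\mathcal K)_x$ is the cone of
\[
\mf_x\otimes\Psi_n(\Lambda)_x\to\Psi_n(\mf)_x .
\]
By (T3), condition (2) says that $\Psi_n(\mathcal K)_x=0$ for all $n$ and $x$. By Lemma \ref{lmnc} we have $\Psi(\Lambda)=\Lambda$, so $\Phi(\mf)_x=\Psi(\mathcal K)_x$. Now (2) implies (1) by passing to the limit, and (1) implies (2) by (\ref{eqHS}) applied to $\mathcal K$.
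\end{proof}

\section{Tame Milnor numbers determine the singular support}\label{snum}

\begin{defn}\label{dfmil}
Let $\mf$ and $\mf'$ be constructible complexes of $\Lambda$-modules and of $\Lambda'$-modules on $X$. They have {\em universally the same tame Milnor numbers} if
\[
\chi(\Phi_f(h^*\mf)_x)=\chi(\Phi_f(h^*\mf')_x)
\]
for every morphism $h\colon W\to X$, every function $f$ on $W$ and every geometric point $x$ of $W^+$ at which $f$ vanishes.
\end{defn}

Taking $f=0$, we see that the condition includes the equality $\chi(\mf_x)=\chi(\mf'_x)$ on $X^+$.

\begin{prop}\label{prnum}
Let $X$ be regular. Let $\mf$ be a constructible complex of $\Lambda$-modules and $\mP$ a perverse sheaf of $\Lambda'$-modules with universally the same tame Milnor numbers. If $\mf$ is micro-supported on $C$, then so is $\mP$.
\end{prop}

\begin{proof}
At a generic point of its support, a perverse sheaf is concentrated in one degree, so its stalk has non-zero Euler characteristic. Applying this to the components of ${\rm supp}\,\mP$ that meet $X_k$, we obtain $X_k\cap{\rm supp}\,\mP\subset{\rm supp}\,\mf$.

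Let $h\colon W\to X$ be $C$-transversal and let $w\in W_k$ be a closed point. We have to show that $h$ is $\mP$-transversal near $w$. Locally at $w$, factor $h$ as
\[
W=W_r\subset W_{r-1}\subset\cdots\subset W_0\to X,
\]
where $W_0$ is open in an affine space over $X$, and $W_a$ is a regular divisor of $W_{a-1}$ with equation $f_a$. Write $h_a\colon W_a\to X$ for the composite. By (T5) and openness, we may shrink $W_0$ so that every $h_a$ is $C$-transversal.

We prove by induction on $a$ that, after shrinking $W_0$ around $w$, the morphism $h_a$ is $\mP$-transversal and $h_a^*\mP$ is a shift of a perverse sheaf. For $a=0$, this holds because $h_0$ is smooth. Assume it for $a-1$, and put $Y=W_{a-1}$, $D=W_a$ and $f=f_a$.

For $n$ prime to $p$, the morphism $h_a$ factors as $D\xrightarrow{i_n}Y_n\to X$. By (T5), the morphism $Y_n\to X$ is $C$-transversal on a neighborhood of $D_k$. So both $Y_n\to X$ and $h_a$ are $\mf$-transversal near $D_k$. By (T2), the immersion $i_n$ is transversal near $D_k$ for the pull-back of $\mf$. Since this holds for all $n$, Lemma \ref{lmtr} shows that $\Phi_f(h_{a-1}^*\mf)$ vanishes on $D^+$.

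By hypothesis, the stalks of $\Phi_f(h_{a-1}^*\mP)$ on $D^+$ then have Euler characteristic zero. This complex is a shift of a perverse sheaf by Proposition \ref{prperv}.2. Hence no component of its support meets $D_k$, and after shrinking we may assume that it vanishes.

By Lemma \ref{lmtr} with $n=1$ and by (T2), the morphism $h_a$ is $\mP$-transversal near $w$. Moreover $h_a^*\mP\cong\Psi_f(h_{a-1}^*\mP)$ is a shift of a perverse sheaf by Proposition \ref{prperv}.2. This completes the induction.
\end{proof}

\section{Traces and fixed points}\label{str}

Fix a scheme $X$, a function $f$ on it, and a geometric point $x$ of the zero locus with algebraically closed residue field. Let $a\colon V\to X$ be a scheme with an action over $X$ of a finite group $G$. For a prime $\ell\ne p$, put
\[
K_m(V)=\Psi(Ra_!\Z/\ell^m)_x,\qquad K(V)=R\varprojlim K_m(V).
\]
The complexes $K_m(V)$ have finite cohomology by Proposition \ref{prperv}.1. They are compatible with derived reduction of coefficients, as $\Psi$ has finite cohomological dimension. Hence $K(V)$ is a perfect complex of $\Z_\ell$-modules with $G$-action, with reductions $K_m(V)$. For $g\in G$, define
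\[
t_\ell(g,V)=\sum_q(-1)^q\Tr(g:H^q(K(V))\otimes\Q_\ell).
\]
This number is additive for $G$-stable stratifications of $V$.

The following lemma is the analogue for $\Psi_f$ of results of Vidal \cite{V} and Kato \cite[\S5]{K2}.

\begin{lem}\label{lmtrace}
{\rm 1.} The number $t_\ell(g,V)$ is rational and independent of $\ell\neq p$.

{\rm 2.} Assume that $V$ is a $G$-stable open subscheme of a $G$-scheme $Y$ proper over $X$. If $g$ has no fixed point on the fiber $Y_x$, then $t_\ell(g,V)=0$.
\end{lem}

\begin{proof}
1. First let $V=Y$ be regular and proper over $X$, and assume that ${\rm div}\,f$ has simple normal crossings support on $Y$. Then $K_m(Y)=R\Gamma(Y_x,\Psi(\Z/\ell^m))$, and Lemma \ref{lmnc} gives
\[
t_\ell(g,Y)=\sum_{I:\ gI=I}\det(1-g:M_I)\cdot\Tr(g:H^*_c(\widetilde E_{I,x},\Q_\ell)).
\]
The traces on the right are integers independent of $\ell$. This is \cite[3.3]{DL} if $x$ has characteristic $p$, and follows from comparison with singular cohomology otherwise.

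In general we use induction on $\delta(V)$. By additivity we may replace $V$ by a dense $G$-stable open subscheme. We may assume that $g$ generates $G$, and components not stable under $g$ contribute nothing. So we may assume that $V$ is integral, normal and affine, and that $G$ acts faithfully. If $f$ vanishes on $V$, then $t_\ell(g,V)=0$.

Otherwise, let $Y_0$ be the normalization in $k(V)$ of a compactification of $V/G$ over $X$. Apply (A) to $Y_0$ and the zero locus of $f$. We get a scheme $Y$ as in the first paragraph, with a group $G'$ surjecting onto $G$. Let $H$ be the kernel. After shrinking $V$, its inverse image $V'\subset Y$ is finite over $V$, and $V'/H\to V$ is a universal homeomorphism. Taking $H$-invariants with $\Q_\ell$-coefficients, we obtain
\[
t_\ell(g,V)=\frac1{|H|}\sum_{g'\mapsto g}t_\ell(g',V')
=\frac1{|H|}\sum_{g'\mapsto g}\bigl(t_\ell(g',Y)-t_\ell(g',Y\setminus V')\bigr).
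\]
Since $\delta(Y\setminus V')<\delta(V)$, the assertion follows.

2. Let $u\colon V\to Y$ be the immersion. Then $K_m(V)$ is the cohomology of the proper scheme $Y_x$ with coefficients in $\Psi(u_!\Z/\ell^m)$. This is a $G$-equivariant constructible complex of finite tor-dimension. By the Lefschetz--Verdier formula \cite[III, \S4]{SGA5}, the trace of $g$ on $K_m(V)$ is zero for every $m$.
\end{proof}

By a {\em trait} we mean the spectrum of a complete discrete valuation ring $R$ with a local homomorphism $\dvr\to R$ inducing an isomorphism of residue fields. Thus $R$ is finite over $\dvr$ or isomorphic to $k[[t]]$. A {\em trait of $X$} is an $\dvr$-morphism from a trait to $X$. We use two standard facts about an integral scheme $Z$.
\begin{itemize}
\item[(Z1)] If $Z_k\neq\varnothing$, every dense open subset of $Z$ contains the image of the generic point of some trait of $Z$.
\item[(Z2)] Let $v$ be a discrete valuation of $k(Z)$ with center in $Z_k$, whose residue field has transcendence degree $\delta(Z)-1$ over $k$. Then $v$ is the valuation of a prime divisor on a normal scheme birational over $Z$.
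\end{itemize}
For (Z2), take an affine neighborhood of the center, adjoin lifts of a transcendence basis and normalize. The new center has codimension one.

\begin{lem}\label{lmfix}
Let $Y$ be an affine regular integral scheme, and let $g$ be an $\dvr$-automorphism of $p$-power order fixing a closed point $y\in Y_k$. Let $V\subset Y$ be a dense stable open subscheme on which $H=\langle g\rangle$ acts freely. Then there is a trait of $Y/H$ whose generic point $\eta$ maps into $V/H$ and such that the $H$-torsor $V\times_{V/H}\eta$ is connected.
\end{lem}

\begin{proof}
For $g=1$ this is (Z1). Assume $g\neq1$. The action of $g$ on $\mathfrak m_y/\mathfrak m_y^2$ is $k$-linear and unipotent. So there are regular parameters $t_1,\dots,t_d$, with $d=\delta(Y)$, such that
\[
g(t_a)-t_a\in(t_{a+1},\dots,t_d)+\mathfrak m_y^2 .
\]
Give $t_a$ the weight $d+a$, and let $I_s\subset\dvr_{Y,y}$ be the ideal generated by the monomials of weight $\geqq s$. The graded ring $\bigoplus I_s/I_{s+1}$ is the polynomial ring $k[t_1,\dots,t_d]$. Hence the filtration defines a discrete valuation $v$ of $k(Y)$ whose residue field has transcendence degree $d-1$.

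As $\mathfrak m_y^2\subset I_{2d+2}$, we have $g(t_a)-t_a\in I_{d+a+1}$. Therefore $g$ preserves the filtration and acts trivially on the graded ring. In particular, the inertia group of $v$ is all of $H$.

By (Z2), the restriction of $v$ to $k(Y)^H$ comes from a prime divisor $E\subset Z_k$ on a normal scheme $Z$ birational over $Y/H$. The cyclic covering $V/\langle g^p\rangle\to V/H$ of degree $p$ is ramified along $E$.

We now use the Key Lemma of Kerz and Schmidt \cite[Lemma 2.4]{KS}. It concerns an \'etale Galois covering of prime degree of a non-empty open subset of an excellent normal local scheme. If the covering is ramified along a boundary divisor, then it is ramified on the normalization of some integral closed subscheme of dimension one meeting that open subset.

Apply this to the local scheme of $Z$ at a closed point of $E$, and complete the resulting curve. We get a trait whose Galois group surjects onto $H/\langle g^p\rangle$, hence onto $H$.
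\end{proof}

\section{Same conductors}\label{scond}

For a trait $T$ of $X$ and a constructible complex $\mf$, the alternating sum of the cohomology groups of $\mf$ at a geometric generic point of $T$ is a virtual Galois representation. Its dimension and Swan conductor are the {\em rank} and the {\em Swan conductor of $\mf$ along $T$}.

\begin{defn}[{cf.\ \cite[Definition 2.5]{K1}}]\label{dfcond}
Constructible complexes $\mf$ of $\Lambda$-modules and $\mf'$ of $\Lambda'$-modules on $X$ have the {\em same conductors} if their ranks and their Swan conductors agree along every trait of $X$.
\end{defn}

The condition is preserved by pull-back. The Swan conductor of a representation depends only on the dimensions of the subspaces fixed by the elements of the wild inertia group. Hence complexes with the same wild ramification, in the sense of \cite[Definition 5.1]{SY} or of its relative form in \cite{K2}, have the same conductors.

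\begin{lem}[{\rm cf.\ \cite{K1}}]\label{lmsw}
Let $K$ be the fraction field of a trait and $L/K$ a cyclic extension of $p$-power degree with group $H$. Let $M$ and $M'$ be virtual representations of $H$ over $\Lambda$ and $\Lambda'$ of equal dimension. If their Swan conductors agree over every intermediate field, then $\dim M^J=\dim M^{\prime J}$ for every subgroup $J\subset H$.
\end{lem}

\begin{proof}
The Swan conductor of $M$ over $L^J$ is
\[
\sum_{s\geqq1}\frac{|J_s|}{|J|}(\dim M-\dim M^{J_s}),
\]
where the $J_s$ are the lower ramification groups. As $J_1=J$, the coefficient of $\dim M^J$ is non-zero. The other terms involve proper subgroups of $J$, so the assertion follows by induction on $|J|$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prDI}}]
The functions $\chi(\mf_y)$ and $\chi(\mf'_y)$ are constant on a dense open subset of the closure of $x$. They agree there by (Z1) and the equality of ranks. This proves the first equality.

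For the second, we use additivity and noetherian induction. It suffices to find, for each integral closed subscheme $Z\subset X$, a dense open subscheme $U\subset Z$ such that the equality holds for the extensions by zero $\mf_U$ and $\mf'_U$ of the restrictions to $U$.

Apply (A) to a Galois extension of $k(Z)$ trivializing the generic fibers of all the cohomology sheaves of $\mf$ and $\mf'$. We get a regular scheme $Y$, proper over $Z$, with an action of $G$. For $U$ small enough, its inverse image $V\subset Y$ is a $G$-torsor over $V/G$, the morphism $V/G\to U$ is a finite universal homeomorphism, and all these sheaves are constant on $V$. Their alternating sums define virtual representations $M$ and $M'$ of $G$. By Lemma \ref{lmtrace}.1, we may write $t(g)=t_\ell(g,V)$.

Let $\ell\neq p$ be any prime. For a finite $\mathbf F_\ell[G]$-module $N$ with associated sheaf $\mathcal N$ on $U$, the projection formula gives
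\begin{equation}\label{eqproj}
\Psi(\mathcal N_U)_x\cong K_1(V)\otimes^L_{\mathbf F_\ell[G]}N .
\end{equation}
The left side is bounded independently of $N$. So $K_1(V)$ is perfect over $\mathbf F_\ell[G]$, and $K(V)$ is perfect over $\Z_\ell[G]$. The character of a projective $\Z_\ell[G]$-module vanishes on elements of order divisible by $\ell$ \cite[16.2]{Se}. Since $\ell\neq p$ was arbitrary, $t(g)=0$ unless $g$ has $p$-power order.

Now take $\ell$ to be the characteristic of $\Lambda$. By (\ref{eqproj}) and Brauer theory \cite[18.1]{Se}, the integer $\chi(\Psi(\mf_U)_x)$ equals $|G|^{-1}\sum_gt(g)\Tr^{Br}(g,M)$, where $\Tr^{Br}$ is the Brauer trace. As the $t(g)$ are rational, we may replace each Brauer trace by the average of its conjugates over $\Q$. This average is computed in \cite[Lemma 4.1]{SY}, and we obtain
\begin{equation}\label{eqchi}
\chi(\Psi(\mf_U)_x)=\frac1{|G|}\sum_{g:\ t(g)\neq0}t(g)\,
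\frac{p\dim M^g-\dim M^{g^p}}{p-1}.
\end{equation}
The same formula, with the same numbers $t(g)$, holds for $\mf'$ and $M'$.

Suppose $t(g)\neq0$. By Lemma \ref{lmtrace}.2, the image of the fixed scheme $Y^g$ in $X$ contains $x$. This image is closed and $x\in X^+$, so $g$ fixes a closed point of $Y_k$. Apply Lemma \ref{lmfix} to a $g$-stable affine neighborhood of that point. It gives a trait of $X$ with generic point in $U$, whose Galois group acts on $M$ and $M'$ through a surjection onto $\langle g\rangle$. Its normalizations in finite extensions are again traits of $X$. By Lemma \ref{lmsw}, the terms of (\ref{eqchi}) indexed by $g$ are equal for $M$ and $M'$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thmSS}}]
All pull-backs of $\mf$ and $\mP$ have the same conductors. By Proposition \ref{prDI}, the complexes $\mf$ and $\mP$ have universally the same tame Milnor numbers. Proposition \ref{prnum} now applies.
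\end{proof}

\begin{cor}\label{corsub}
If $\mathcal Q$ is a subquotient of a perverse sheaf $\mP$ on a regular scheme, then $SS\mathcal Q\subset SS\mP$.
\end{cor}

\begin{proof}
The sheaf $\mathcal Q$ is a direct summand of the graded object of $\mP$ for a finite filtration. This graded object is perverse and has the same conductors as $\mP$.
\end{proof}

\section{Singular supports detect wild ramification}\label{sconv}

We keep the notation of Theorem \ref{thmconv} and put $n=\delta(X)\geqq2$. We first convert wild ramification along a trait into an inseparable residue extension along a divisor.

\begin{lem}\label{lmval}
Let $V'\to U$ be a finite \'etale Galois covering. Assume that it is wildly ramified along a trait of $X$ whose generic point lifts to $V$. Then there are a normal scheme $X'$ birational over $X$ and a prime divisor $D\subset X'_k$ with the following properties at the generic point of $D$. The covering $V$ is unramified, and the covering $V'$ has ramification index $1$ and non-trivial inertia group.
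\end{lem}

\begin{proof}
Let $K$ be the fraction field of the trait and $a\in U(K)$ its generic point. The covering $V$ splits over $a$. A component of the fiber of $V'$ is a totally ramified Galois extension $L/K$, of degree $e$ divisible by $p$.

Let $E$ be a complete valued field extending $K$. By the implicit function theorem, the isomorphism classes of the fibers of the torsors $V$ and $V'$ are locally constant on $U(E)$. The points extending to the valuation ring of $E$ as points of $X$ form an open subset. We are therefore free to move $a$ slightly.

If $X$ is flat over $\dvr$, let $K_0$ be the fraction field of $\dvr$, and choose \'etale coordinates $x_1,\dots,x_{n-1}$ on $U$ near $a$. Otherwise $X$ is smooth over $k$. In that case choose \'etale coordinates $x_0,\dots,x_{n-1}$, move $a$ so that $x_0(a)\notin K^p$, and let $K_0$ be the closure of $k(x_0(a))$ in $K$. In both cases $K/K_0$ is finite and separable. Moving $a$ again, we may assume that $a_1=x_1(a)$ generates $K$ over $K_0$.

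Normalize the valuation of $K$ to have value group $\Z$. Let $E$ be the completion of $K(y_1,\dots,y_{n-1})$ for the monomial valuation with $v(y_1)=1/e$ and $v(y_s)=0$ for $s>1$. For small $c\in K_0^\times$, there is a point $b\in U(E)$ close to $a$ with
\[
x_s(b)=x_s(a)+cy_s\qquad(1\leqq s\leqq n-1),
\]
and with $x_0(b)=x_0(a)$ in the second case. Its coordinates are algebraically independent, so $b$ defines an embedding $k(X)\subset E$.

The closure of $k(X)$ in $E$ contains $K_0$ and $a_1+cy_1$. For $c$ small, it contains $a_1$, by Hensel's lemma applied to the minimal polynomial of $a_1$. So it contains $K$ and all the $y_s$, and is equal to $E$. The residue field of $E$ has transcendence degree $n-1$ over $k$. Thus (Z2) gives $X'$ and $D$ such that $E$ is the completion of $k(X)$ along $D$.

The covering $V$ splits over $E$, and $V'$ induces the extension $EL/E$. Let $\varpi_K$ and $\varpi_L$ be uniformizers. Over $k(y_2,\dots,y_{n-1})$, the residue field of $E$ is generated by the class of $y_1^e/\varpi_K$, and that of $EL$ by the class of $y_1/\varpi_L$. The residue extension therefore has degree $e$, and it is inseparable because $p\mid e$. Since $[EL:E]\leqq e$, the ramification index is $1$. The inertia group is non-trivial by inseparability.
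\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thmconv}}]
(1)$\Rightarrow$(2): Let $r$ be the rank of $\mg$. Along a trait, $\pi_*\pi^*\mg$ is a sum of representations induced from tame representations of dimension $r$. By the induction formula for conductors, $j_!\pi_*\pi^*\mg$ and $j_!\pi_*\Lambda^{\oplus r}$ have the same conductors on every model. Since $j$ is affine, both are perverse after the shift $[n]$, and $j_!\mg[n]$ is a perverse subsheaf of $j_!\pi_*\pi^*\mg[n]$. Theorem \ref{thmSS} and Corollary \ref{corsub} give (2).

(2)$\Rightarrow$(1): Let $V'\to U$ be the connected Galois covering whose group is the monodromy group of $\mg$. Suppose that (1) fails, and take $X'$ and $D$ from Lemma \ref{lmval}. Shrinking $X'$ around the generic point of $D$, we may assume the following.
\begin{itemize}
\item $X'$ is regular, $D$ is a regular divisor with equation $t$, and $U'=X'\setminus D$ maps into $U$.
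\item $V$ extends to a finite \'etale covering of $X'$.
\item The normalization $Y'$ of $X'$ in $V'$ is regular, and $t$ defines a regular divisor on it.
\end{itemize}
The last condition can be achieved because the ramification index is $1$.

Let $C\subset FT^*X'$ be the union of the zero section and the conormal line bundle of $D$, whose fibers are spanned by the class of $t$. A $C$-transversal morphism pulls $D$ back to a regular divisor. By (T1) and (T4), the sheaf $j_!\pi_*\Lambda$ is micro-supported on $C$. By (2), so is $j_!\mg$.

Choose a closed point $y\in Y'$ above $D$. Complete $t$ to a regular system of parameters at $y$. The other parameters define a regular locally closed curve $W\subset Y'$ with uniformizer $t$ at $y$, and we may assume that $y$ is its only point above $D$. The morphism $h\colon W\to X'$ is $C$-transversal. Hence, near $y$,
\[
h^*j_!\mg\otimes Rh^!\Lambda'\cong Rh^!j_!\mg .
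\]
Let $j_W$ be the inclusion of $W\setminus\{y\}$. Dualizing, we get
\[
h^*Rj_*\mg^\vee\cong Rj_{W*}h^*\mg^\vee .
\]
Since $W\setminus\{y\}$ maps to $V'$, the sheaf $h^*\mg^\vee$ is constant. Thus the stalk of $j_*\mg^\vee$ at $h(y)$ has dimension equal to the rank of $\mg$. But this stalk injects into the stalk at the generic point of $D$, which is the part of $\mg^\vee$ fixed by the inertia group. That group is non-trivial and acts faithfully, a contradiction.
\end{proof}

We conclude by showing that Illusie's suggestion fails without perversity, already over $k$. For a point $i\colon\{0\}\to\mathbf A^1_k$ with complement $j$, the sheaves $\Lambda$ and $j_!\Lambda\oplus i_*\Lambda$ have the same wild ramification and different singular supports. The familiar Veronese cone gives an example with a single stratum.

\begin{prop}\label{prex}
Assume $p\neq2$. Let $Z=\mathbf A^3_k/\{\pm1\}\subset X=\mathbf A^6_k$ be embedded by the quadratic monomials, and let $j$ be the inclusion of its complement. Then $SS\,j_!\Lambda$ contains the cotangent fiber at the origin if and only if $\Lambda$ has characteristic $2$.
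\end{prop}

\begin{proof}
We work with Beilinson's singular support, and we may replace $j_!\Lambda$ by $\Lambda_Z$. The set $SS\Lambda_Z$ is the union of the supports of the characteristic cycles of the perverse cohomology sheaves of $\Lambda_Z$ \cite[Theorem 1.4]{Be}, \cite[Proposition 5.14]{CC}. For a general linear form $\lambda$, the covector $d\lambda(0)$ lies on no component other than $T_0^*X$. By the Milnor formula \cite[Theorem 5.9]{CC} and the $t$-exactness of vanishing cycles, $T_0^*X\subset SS\Lambda_Z$ if and only if $\Lambda_Z$ has non-zero vanishing cycles for $\lambda$ at $0$.

The pull-back of $\lambda$ to $\mathbf A^3_k$ is a non-degenerate quadratic form. Its Milnor fiber has one-dimensional cohomology in degrees $0$ and $2$ and none elsewhere, and $-1$ acts on $H^2$ by its determinant $-1$ \cite[XII, XV]{SGA7}. The Milnor fiber of $\lambda$ on $Z$ is the quotient by this free involution. It is therefore acyclic if $\Lambda$ has odd characteristic. In characteristic $2$, its connected double covering gives a non-zero class in $H^1$.
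\end{proof}

The results above concern supports only. We have not constructed a characteristic cycle in mixed characteristic, and the method says nothing about the independence of $\ell$ of individual cohomology groups.

\end{document}
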